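\documentclass[10pt]{article}
\usepackage{times,fullpage,amsmath,amssymb,amsthm,booktabs,cite}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Rw}{\mathcal{R}^{\mathrm{win}}}
\newcommand{\Rg}{\mathcal{R}^{\mathrm{gen}}}
\newcommand{\Ro}{\mathcal{R}^{\mathrm{opt}}}
\newcommand{\Rup}{\overline{\mathcal{R}}}
\newcommand{\Rlo}{\underline{\mathcal{R}}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\law}{\operatorname{law}}

\begin{document}
\title{Optimal Line Spectral Estimation without Separation:\\ Resolution and Precision Are Local}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

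\begin{abstract}
\noindent
We ask whether the best possible performance in line spectral estimation and super-resolution can be reached efficiently when neither separation nor a high signal-to-noise ratio (SNR) is assumed. For $N$ Fourier samples of about $\rho N$ randomly placed lines, we prove that sliding-window estimators running in $O(N\log N)$ time come arbitrarily close to the minimum risk over all estimators. This holds at every SNR and for every bounded local loss, including losses for counting, resolving and locating lines. In any dimension it holds outside a countable set of densities $\rho$. For the classical one-dimensional model, and for two-dimensional imaging with a Lipschitz transfer function, it holds at every density, and the optimal risk is continuous in density and SNR. In one dimension we give a finite-sample bound that depends only logarithmically on the SNR. The amplitudes may also be deterministic and unknown. The proof combines an information inequality for Poisson processes with a rounding argument of Imry--Ma type. The constant in the running time is exponential in the window volume.

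\medskip\noindent{\em Keywords:} line spectral estimation, super-resolution, Bayes risk, statistical--computational gap, threshold effect
\end{abstract}

\section{Introduction}

Recovering the frequencies of a sum of sinusoids from noisy samples is a basic task of signal processing. With time and frequency interchanged, it is the super-resolution of point sources~\cite{CFG}. An estimator is judged by its resolution, the ability to tell nearby lines apart, and by its precision. Li and Tang~\cite{LT} proved that atomic norm minimization finds the right number of lines and comes within a logarithm of the Cram\'er--Rao bound (CRB), provided the lines are well separated and the SNR is very high. In a crowded spectrum these hypotheses fail. Some lines are close, others are weak, and the CRB no longer describes what is achievable. The optimal estimator is then an integral over all configurations of lines. Can an efficient algorithm do as well?

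We study this question in any fixed dimension $d$. With $R=2n+1$ and $N=R^d$, we observe
\begin{equation}\label{eq:data}
y(t)=H(t/R)\sum_{l=1}^k c_l\exp(i2\pi t\cdot f_l)+w(t),\qquad t\in\{-n,\ldots,n\}^d,
\end{equation}
where $H$ is a known transfer function and the $w(t)$ are i.i.d.\ circular complex Gaussians of variance $\sigma^2$. The model of~\cite{LT} is $d=1$, $H\equiv1$. Our main result is summarized below and stated formally in Theorems~\ref{thm:finite} and~\ref{thm:main}.

\begin{theorem}[Informal]\label{thm:informal}
Let about $\rho N$ lines have independent uniform frequencies and independent amplitudes, at any fixed SNR per line. Fix a bounded loss that scores each resolution cell by the lines near it, and let $\varepsilon>0$. For all but countably many $\rho$, the minimum risk over all estimators converges as $N\to\infty$, and an estimator with running time $O(N\log N)$ attains the limit up to $\varepsilon$. There are no exceptional densities if $d=1$ and $H\equiv1$, or if $d=2$ and $H$, extended by zero, is Lipschitz.
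\end{theorem}

The benchmark is the optimal risk itself, with no multiplicative loss. It bounds the performance of maximum likelihood, atomic norm minimization and every other method, whatever its cost. With a fixed number of lines, the error is known to change abruptly at a threshold SNR~\cite{RB}. The limiting risk of a dense spectrum has no such jump.

\begin{corollary}\label{cor:cont}
In the last two cases of Theorem~\ref{thm:informal}, the limiting optimal risk is jointly continuous in the density and the SNR.
\end{corollary}
\begin{proof}
Theorem~\ref{thm:main} represents the limit both as an infimum and as a supremum of functions that are continuous by Lemma~\ref{lem:limit}. It is therefore both upper and lower semicontinuous.
\end{proof}

Table~\ref{tab:1} compares this guarantee with earlier ones.
\begin{table}[ht]\centering
\begin{tabular}{llll}\toprule
Method & Frequencies & SNR & Guarantee\\\midrule
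Atomic norm~\cite{LT} & separated & high & CRB up to a logarithm\\
Gradient-MUSIC~\cite{FLL,FL} & separated & high & minimax order\\
Fourier interpolation~\cite{CKPS,CCSW} & arbitrary & any & error of the order of the noise\\
This work & random, unseparated & any & optimal risk up to $\varepsilon$\\\bottomrule
\end{tabular}
\caption{Guarantees for efficient estimators. The first three rows are worst-case over the stated frequencies. The last is an average over frequencies and resolution cells.}\label{tab:1}
\end{table}

\section{Signal Model and Window Estimators}\label{sec:model}

Assume that $H:[-\frac12,\frac12]^d\to\C$ is Riemann integrable and $|H|\le1$. Put $u_l=Rf_l$ and $b_l=\sqrt N c_l/\sigma$. Positions then lie on the torus $(\R/R\Z)^d$, whose unit cubes are the resolution cells. The unitary discrete Fourier transform of $y/\sigma$ is
\begin{equation}\label{eq:Y}
Y_j=\sum_l b_l\,h_n(u_l-j)+\zeta_j,\qquad h_n(u)=\frac1N\sum_tH(t/R)e^{i2\pi t\cdot u/R},\qquad j\in(\Z/R\Z)^d,
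\end{equation}
with i.i.d.\ standard complex Gaussians $\zeta_j$. We call the indices $j$ \emph{sites}. Let $h(u)=\int H(\xi)e^{i2\pi\xi\cdot u}d\xi$ and
\[
\eta_n(L)=\int_{[-R/2,R/2)^d}|h_n(u)|^2\min\{L,1+|u|_\infty\}\,du,\qquad
\eta(L)=\int_{\R^d}|h(u)|^2\min\{L,1+|u|_\infty\}\,du .
\]
Since $h\in L^2$, we always have $\eta(L)=o(L)$.

The lines $X=\{(u_l,b_l)\}$ form a Poisson process of intensity $\rho\,du\,\nu(db)$. Here $\rho>0$ is the number of lines per cell, and $\nu$ is any probability measure on $\C$ with $\beta=\int|b|^2d\nu<\infty$. Thus $k$ is random with mean $\rho N$, $\beta$ is the SNR per line, and $s=\rho\beta$ is the SNR per sample. To vary the SNR with $\nu$ fixed, replace $H$ by $gH$, $0<g\le1$.

Fix an integer $r\ge1$. Let $U_j=j+[-r,r)^d$, and let $X_j$ consist of the lines in $U_j$, with positions measured from $j$. A \emph{local loss} is a measurable function $\ell(X_j,\alpha)\in[0,1]$, where $\alpha$ ranges over a finite set $\A$ of actions. An estimator chooses an action $\alpha_j$ at each site, and its risk is $N^{-1}\sum_j\E\,\ell(X_j,\alpha_j)$. For example:
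\begin{itemize}
\item \emph{Resolution.} Divide the cell at $j$ into small boxes. The action says which are occupied, and the loss is one unless it is entirely correct.
\item \emph{Precision.} The action is a point of a fine grid. The loss is its truncated squared distance to the line of $U_j$ nearest to $j$, if there is one.
\item \emph{Detection.} The loss is a truncated weighted count of misses and false alarms in the cell.
\end{itemize}

Let $Q_L=[-L,L)^d$ with $r\le L\le n$. We compare three minimum risks at site $0$. The first, $\Ro_n$, uses all of $Y$. By translation invariance it is the minimum risk over all estimators. The second, $\Rw_{n,L}$, uses only the $Y_j$ with $j\in Q_L$, and is attained by sliding one rule over the sites. The third, $\Rg_{n,L}$, uses $Y$ and a genie who reveals every line outside $Q_L$. Clearly
\begin{equation}\label{eq:sandwich}
\Rg_{n,L}\le\Ro_n\le\Rw_{n,L}.
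\end{equation}
Below, $C$ depends only on $d$, and $C_\kappa$ only on $d$ and an upper bound for $\kappa=\rho(2r)^d$. Running times count arithmetic operations, evaluations of $h_n$ and $\ell$, and draws from $\nu$ and standard distributions.

\begin{theorem}[Finite samples]\label{thm:finite}
Let $4r\le L\le n$. For every local loss the following hold.
\begin{enumerate}
\item[(a)] If $d=1$ and $H\equiv1$, then for every $\rho$ and $\nu$,
\[
\Rw_{n,L}-\Ro_n\le C_\kappa\,\frac{\log(L(2+s))}{(\rho L)^{1/6}}.
\]
\item[(b)] For every $d$, $H$, $\rho$ and $\nu$,
\[
\frac1\rho\int_0^\rho\big(\Rw_{n,L}(\rho')-\Rg_{n,L}(\rho')\big)^2d\rho'\le C_\kappa\,\beta\,\frac{\eta_n(L)}L.
\]
\item[(c)] For $0<\varepsilon<1$, a look-up table with expected risk at most $\Rw_{n,L}+\varepsilon$ can be learned from simulations and applied at all sites in expected time
$O(N\log N)+(1+\rho)N|\A|^2\,(L(2+s)/\varepsilon)^{CL^d}$.
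\end{enumerate}
\end{theorem}

Parts (a) and (c) allow the SNR to grow. Fix $\rho$ and $r$, and take $L=\lfloor(\log N)^{4/5}\rfloor$ and $\varepsilon=1/\log N$. The excess risk then tends to zero and the time is $N^{1+o(1)}$, uniformly for $s\le\exp((\log N)^{1/10})$ and $|\A|\le N^{o(1)}$.

For fixed $L$, the outer terms of~\eqref{eq:sandwich} have limits $\Rg_L$ and $\Rw_L$ as $n\to\infty$ (Lemma~\ref{lem:limit}). Define
\[
\Rlo=\sup_L\Rg_L\le\inf_L\Rw_L=\Rup .
\]
Call $\rho$ \emph{regular} if $\Rlo=\Rup$ for every local loss of every radius $r$. At a regular density, $\Ro_n$ converges to the common value. A fixed look-up table applied after one fast Fourier transform comes within any prescribed $\varepsilon$ of it.

\begin{theorem}[Main result]\label{thm:main}
Fix $d$, $H$ and $\nu$.
\begin{enumerate}
\item[(a)] All but countably many densities are regular. Moreover, $\Rup(\rho)\le\Rlo(\rho')+(2r)^d(\rho'-\rho)$ for all $\rho<\rho'$.
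\item[(b)] If $\eta(L)=O(L^{1-d/2})$, every density is regular.
\end{enumerate}
\end{theorem}

Thus, even at an exceptional density, windows lose no more than the optimal estimator would lose from an arbitrarily small increase in density. Table~\ref{tab:2} lists the standard cases.
\begin{table}[ht]\centering
\begin{tabular}{clll}\toprule
$d$ & Transfer function & $\eta(L)$ & Regular densities\\\midrule
1 & bounded variation, e.g.\ $H\equiv1$ & $O(\log L)$ & all\\
2 & Lipschitz on $\R^2$, e.g.\ the Airy pattern & $O(1)$ & all\\
any & any, e.g.\ $H\equiv1$ & $o(L)$ & all but countably many\\\bottomrule
\end{tabular}
\caption{The scope of Theorem~\ref{thm:main}. No row restricts the SNR.}\label{tab:2}
\end{table}

The estimator need not know the prior, and the amplitudes need not be random. The following is proved in Appendix~\ref{app:cor}.

\begin{corollary}\label{cor:oracle}
Let $H\ge0$ be even and bounded below by a positive constant near $0$, and let the loss depend only on positions. Fix $L\ge r$, $\varepsilon>0$, $0<\rho_0<\rho_1$ and $0<a_0<a_1$. There is an $O(N\log N)$ estimator with the following property.

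For each $n$, let $b_1,\ldots,b_k$ be deterministic with $a_0\le|b_l|\le a_1$, and let the frequencies be independent and uniform. Suppose that $k/N\to\rho\in[\rho_0,\rho_1]$ and that the empirical law of the $b_l$ converges weakly to $\nu$. Then the risk has $\limsup$ at most $\Rw_L(\rho,\nu)+\varepsilon$.

Conversely, every sequence of estimators, even one that knows $k$ and all the $b_l$, has risk with $\liminf$ at least $\Rlo(\rho,\nu)$. At a regular density the two bounds meet as $L\to\infty$ and $\varepsilon\to0$.
\end{corollary}

\section{Prior Art and Inspirations}

Guarantees for convex methods begin with Cand\`es and Fernandez-Granda~\cite{CFG} and include near-minimax denoising~\cite{TBR} and support recovery~\cite{DP,LT}. Subspace methods are stable down to the Rayleigh limit~\cite{Moitra} and attain optimal error orders for separated lines~\cite{DELZ,FLL,FL}. For clustered lines, minimax rates are known at small noise~\cite{BGY}. Without separation, the signal can be interpolated with error of the order of the noise~\cite{CKPS}, now in nearly linear time~\cite{CCSW}. These results do not seek the optimal risk at a fixed SNR.

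Bayesian methods aim at that risk through Markov chains~\cite{AD}, variational approximations~\cite{BHF}, or convolutional networks trained on simulations~\cite{IMF,DECODE}. To our knowledge none has been proved to attain it efficiently with many lines. Benchmarks outside the high-SNR regime are usually of Ziv--Zakai type; see~\cite{XS}. Provable posterior sampling for sparse regression~\cite{KSTZ} relies on incoherent designs, whereas nearby sinusoids are arbitrarily coherent. For Gaussian designs, the optimal risk can jump, and efficient algorithms are believed to miss it on whole intervals of parameters~\cite{BKMMZ}.

The closest precedent is by El Alaoui and Montanari~\cite{EM}. They show that local algorithms are optimal on amenable graphs when a random fraction of the hidden variables is revealed, for almost every fraction. Our model has no such side information. We use the fact that revealing and subtracting some Poisson lines gives the same model at a lower density. Integrating an information derivative in this way follows the area theorem of coding theory~\cite{MMRU}, and decorrelation by revealing variables goes back to~\cite{Montanari}. The removal of exceptional densities adapts the idea of Imry and Ma~\cite{IM} and Aizenman and Wehr~\cite{AW} that volume fluctuations overcome boundary effects in dimensions one and two. The logarithmic dependence on the SNR uses multipole expansions~\cite{GR}. Corollary~\ref{cor:oracle} is in the spirit of Robbins's compound decision theory~\cite{Robbins}.

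\section{Proof by Genie--Window Comparison}

Throughout, $\|\cdot\|_1$ is the total variation norm of a signed measure, $I$ is mutual information in nats, and $\Var V=\E\|V-\E V\|^2$.

\subsection{Proof Outline}

A large block exchanges little information with its exterior, relative to its volume. That fact alone does not make windows optimal, because one bit can affect every line. For example, let $d=1$ and $H\equiv1$, and place lines at $u=l/2$, $0\le l<R$, with amplitudes $\pm A(-1)^l$ and one common random sign. Summing a geometric series shows that the noiseless data have norm of order $A$. For large $A$ the full data reveal the sign, but almost every window carries vanishing energy. We must rule out such hidden variables for Poisson lines.

\begin{center}\begin{tabular}{ll}\toprule
Symbol & Meaning\\\midrule
$B$, $m$ & the block $[0,L)^d$ and its expected number of lines $m=\rho L^d$\\
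$J$ & the sites $j$ with $U_j\subset B$\\
$Y_B$ & the data at the sites of $B$\\
$Z$ & the data at all sites, after subtracting the lines outside $B$\\
$P_t$ & the model with density $t\rho$ inside $B$ and $\rho$ outside\\
$F(t)$, $G(t)$ & the minimum risks from $Y_B$ and from $Z$ under $P_t$, averaged over $J$\\\bottomrule
\end{tabular}\end{center}

\noindent{\bf Main logic.} The information $\Lambda$ that $Z$ adds to $Y_B$ grows with $t$, at a rate at least proportional to $m(F(t)-G(t))^2$. So $F-G$ is small for most $t$ when $\Lambda\ll m$. A change of $t$ by much less than $m^{-1/2}$ is undetectable, so $F(1)-G(1)$ is small when $\Lambda\ll\sqrt m$. This covers dimension one. In dimension two $\Lambda$ is of order $\sqrt m$. There we show that a gap at $t=1$ would persist over any fixed multiple of $m^{-1/2}$.

\subsection{A Formal Proof}

The first lemma does not use Fourier structure. Let $\mu$ be a measure of finite mass $m>0$ on a standard Borel space $\Omega$, and let $S:\Omega\to\C^D$ be square integrable. Let $X^t$ be a Poisson process of intensity $t\mu$, and put
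\[
Z=\sum_{a\in X^t}S(a)+\Gamma,\qquad Y=TZ+V .
\]
Here $T$ is a coordinate projection, and $\Gamma$ is a standard complex Gaussian vector plus an independent vector. The variables $X^t,\Gamma,V$ are independent. Both $\Gamma$ and $V$ are square integrable, with laws that do not depend on $t$.

\begin{lemma}[Area inequality]\label{lem:area}
Let $U_1,\ldots,U_M\subset\Omega$ have mass at most $\kappa$, with each point in at most $q$ of them. Define
\[
\Delta(t)=\frac1M\sum_{i=1}^M\E\big\|\law(X^t\cap U_i\mid Z)-\law(X^t\cap U_i\mid Y)\big\|_1,\qquad
A=\frac{8q\kappa e^{58\kappa}}M\,I(X^1;Z\mid Y).
\]
Then $\int_0^1\Delta(t)^2dt\le A$. For $0<\delta\le\min\{1,m^{-1/2}\}$ we also have
\begin{equation}\label{eq:point}
\Delta(1)\le\sqrt{A/\delta}+8\delta\sqrt m .
\end{equation}
\end{lemma}
\begin{proof}See Appendix~\ref{app:area}.\end{proof}

For limits we use the \emph{infinite model}, in which $X$ is a Poisson process on $\R^d\times\C$ and
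\[
Y_j=\rho H(0)\int b\,d\nu+\int b\,h(u-j)\,\big(X-\rho\,du\,\nu\big)(du,db)+\zeta_j,\qquad j\in\Z^d .
\]
The compensated integral converges in $L^2$. In both models, let $X_B$ denote the lines in $B$, and let $Z$ be their signal plus $\zeta$. Then $Y_B=Z_B+V$, where $V$ is a function of the lines outside $B$.

\begin{lemma}[Crosstalk]\label{lem:cross}
Under $P_1$, the quantity $\Lambda=I(X_B;Z\mid Y_B)$ satisfies $\Lambda\le2ds\,L^{d-1}\eta_n(L)$. If $d=1$ and $H\equiv1$, then also $\Lambda\le C\log^3(L(2+s))$. The first bound holds in the infinite model with $\eta$ in place of $\eta_n$, when $Z$ is restricted to any finite set of sites containing those of $B$.
\end{lemma}
\begin{proof}See Appendix~\ref{app:cross}.\end{proof}

\begin{lemma}[Limits]\label{lem:limit}
For fixed $L$, $\eta_n(L)\to\eta(L)$. The risks $\Rw_{n,L}$ and $\Rg_{n,L}$ converge to the corresponding risks in the infinite model, which are continuous in $(\rho,g)$. In that model $\Rup$ is the minimum risk given $Y$, and $\Rlo$ is the minimum risk given
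$\mathcal T=\bigcap_L\sigma(Y,\ \text{lines outside }Q_L)$.
\end{lemma}
\begin{proof}See Appendix~\ref{app:limit}.\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:finite}}

Apply Lemma~\ref{lem:area} to the lines in $B$, the observations $Z$ and $Y_B$, and the sets $U_j\times\C$, $j\in J$. Here $q=(2r)^d$ and $M=|J|\ge(L/2)^d$, so $A\le C_\kappa\Lambda/m$. Since the loss lies in $[0,1]$, we have $F(t)-G(t)\le\Delta(t)$. Therefore
\begin{equation}\label{eq:FG}
\int_0^1(F(t)-G(t))^2dt\le C_\kappa\Lambda/m .
\end{equation}

For $j\in J$ we have $B\subset j+Q_L$. The genie for $B$ thus reveals more than the genie for $j+Q_L$, and $Y_B$ contains less than the window at $j$. Extra independent lines outside $B$ cannot improve estimation from $Y_B$, and they do not affect $Z$. Hence
\begin{equation}\label{eq:compare}
G(t)\le\Rg_{n,L}(t\rho)\le\Rw_{n,L}(t\rho)\le F(t).
\end{equation}
Part (b) follows from~\eqref{eq:FG}, \eqref{eq:compare} and Lemma~\ref{lem:cross}.

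For (a), write $\lambda=\log(L(2+s))\ge1$. We may assume $\lambda\le m^{1/6}$, since otherwise the claim is trivial. Use~\eqref{eq:point} with $A\le C_\kappa\lambda^3/m$ and $\delta=\lambda m^{-2/3}$. It gives $\Delta(1)\le C_\kappa\lambda m^{-1/6}$, and \eqref{eq:sandwich} and~\eqref{eq:compare} finish the proof. Part (c) is proved in Appendix~\ref{app:limit}.\hfill$\square$

\subsubsection{Proof of Theorem~\ref{thm:main}(a)}

Fix a loss. Letting $n\to\infty$ and then $L\to\infty$ in Theorem~\ref{thm:finite}(b) shows that $\Rup=\Rlo$ for almost every $\rho$.

An observer at density $\rho$ can simulate density $\rho'>\rho$ by adding artificial lines to the data. This changes the loss at site $0$ only if an artificial line falls in $U_0$, which has probability at most $(2r)^d(\rho'-\rho)$. The simulation is available with a window and with a genie. Thus both $\Rup(\rho)+(2r)^d\rho$ and $\Rlo(\rho)+(2r)^d\rho$ are nondecreasing. Two nondecreasing functions that agree almost everywhere agree outside a countable set. Passing through a point of agreement between $\rho$ and $\rho'$ gives the stated inequality.

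It remains to choose one exceptional set for all losses. For each $r$, take a countable algebra generating the events determined by $X_0$. For an event $E$ in it and a rational $\theta\in(0,1)$, consider the problem of deciding $E$ with false-alarm cost $\theta$ and miss cost $1-\theta$. Discard the exceptional densities of these countably many losses.

Let $p=P(E\mid Y)$ and $p'=P(E\mid\mathcal T)$. The minimum conditional risk is $\min\{\theta(1-p),(1-\theta)p\}$, whose integral over $\theta$ is $p(1-p)/2$. Equality of the risks for all rational $\theta$ therefore gives $\E p(1-p)=\E p'(1-p')$. Since $p=\E[p'\mid Y]$, this forces $p=p'$ almost surely. The two conditional laws of $X_0$ coincide, so $\Rup=\Rlo$ for every loss.\hfill$\square$

\subsubsection{Proof of Theorem~\ref{thm:main}(b)}

Work in the infinite model. Under $P_t$ we keep the same map from lines and noise to $Y$. Fix a loss and a number $\tau\ge1$. Let $L\to\infty$, and consider $t\in[1-\tau/\sqrt m,1]$. All $o(1)$ terms below are uniform in such $t$. The density of $P_t$ with respect to $P_1$ has second moment $\exp((1-t)^2m)\le e^{\tau^2}$. Hence
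\begin{equation}\label{eq:contig}
\E_t\Phi\le e^{\tau^2/2}(\E_1\Phi)^{1/2}\qquad\text{whenever }0\le\Phi\le1 .
\end{equation}
For actions $\alpha=(\alpha_j)_{j\in J}$, write $\hat\ell(\alpha)=|J|^{-1}\sum_{j\in J}\ell(X_j,\alpha_j)$.

\medskip\noindent{\bf 1) The genie stays as good: $G(t)\le\Rlo+o(1)$.}
Choose an optimal $\mathcal T$-measurable action at site $0$ under $P_1$, and translate it to get $\alpha_j^+$. Each $\alpha_j^+$ is a function of $Z$ and the lines outside $B$. Those lines are independent of $(X_B,Z)$ under $P_t$, so $G(t)\le\E_t\hat\ell(\alpha^+)$. The losses of $\alpha^+$ are translates of one bounded function of an i.i.d.\ field. The mean ergodic theorem gives $\E_1|\hat\ell(\alpha^+)-\Rlo|\to0$. Now apply~\eqref{eq:contig}.

\medskip\noindent{\bf 2) The posterior decorrelates.}
Fix $i\in J$, and let $V'$ be the signal of the lines in $U_i$ at the sites of $B$. Apply Lemma~\ref{lem:area} to the lines in $B\setminus U_i$, with finer observation $Y_B-V'$ and coarser observation $Y_B$. The lines outside $B$ are now part of $\Gamma$. Use the sets $U_j\times\C$, $j\in J$, with $U_j\cap U_i=\emptyset$.

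By~\eqref{eq:extra} and~\eqref{eq:maxent} in Appendix~\ref{app:cross}, the conditional information is at most $\Var V'\le s(2r)^d$. So $A=O(L^{-d})$, and~\eqref{eq:point} with $\delta=L^{-2d/3}$ gives $\Delta(1)=O(L^{-d/6})$. Conditioning $X_j$ on $Y_B-V'$ is the same as conditioning it on $(Y_B,X_i)$. Only $O(1)$ sets $U_j$ meet $U_i$, so uniformly in $i$,
\[
\frac1{|J|}\sum_{j\in J}\E_1\big\|\law(X_j\mid Y_B,X_i)-\law(X_j\mid Y_B)\big\|_1\longrightarrow0 .
\]
If $\alpha$ is a function of $Y_B$, each summand bounds the expected absolute covariance of $\ell(X_i,\alpha_i)$ and $\ell(X_j,\alpha_j)$ given $Y_B$. Consequently
\begin{equation}\label{eq:var}
\sup_\alpha\E_1\big(\hat\ell(\alpha)-\E_1[\hat\ell(\alpha)\mid Y_B]\big)^2\longrightarrow0,
\end{equation}
where the supremum is over functions of $Y_B$.

\medskip\noindent{\bf 3) The window stays as bad: $F(t)\ge\Rup-o(1)$.}
Let $\Psi=\min_\alpha\E_1[\hat\ell(\alpha)\mid Y_B]$. Then $\E_1\Psi\ge\Rup$. For fixed $L_0$, the optimal sliding rule of radius $L_0$ uses only $Y_B$ at all but a vanishing fraction of the sites in $J$. By the mean ergodic theorem its average loss tends to $\Rw_{L_0}$ in $L^1$. Thus $\E_1(\Psi-\Rw_{L_0})_+\to0$.

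Letting $L_0\to\infty$ gives $\E_1(\Psi-\Rup)_+\to0$. Since $\E_1\Psi\ge\Rup$, also $\E_1(\Rup-\Psi)_+\to0$. Together with~\eqref{eq:var}, this shows
\[
\sup_\alpha\E_1\big(\Rup-\hat\ell(\alpha)\big)_+\longrightarrow0 .
\]
By~\eqref{eq:contig} the same holds under $P_t$. Taking $\alpha$ optimal for $P_t$ proves the claim.

\medskip\noindent{\bf 4) Conclusion.}
Inequality~\eqref{eq:FG} holds in the infinite model with $\Lambda$ replaced by $2dsL^{d-1}\eta(L)$. To see this, apply it to finite restrictions of $Z$ and use martingale convergence. By hypothesis this quantity is at most $K\sqrt m$, with $K$ independent of $L$ and $\tau$. Steps 1 and 3 now give
\[
\frac{\tau}{\sqrt m}\big(\Rup-\Rlo-o(1)\big)_+^2\le\frac{C_\kappa K}{\sqrt m}.
\]
Hence $(\Rup-\Rlo)^2\le C_\kappa K/\tau$. Since $\tau$ is arbitrary, $\Rup=\Rlo$.\hfill$\square$

\section{Conclusions}

For randomly placed lines, the optimal resolution and precision are determined by nearby data and can be attained in nearly linear time, at every SNR and without separation. The limiting risk is bracketed by the two monotone sequences $\Rg_L$ and $\Rw_L$, but we have no closed form for it. The guarantees concern the average loss per cell, so they do not replace worst-case bounds on all lines at once, such as that of~\cite{LT}. The look-up tables establish the complexity of the problem and are too large for practical use; we report no experiments. It remains open whether exceptional densities occur for $d\ge3$, or for the ideal low-pass filter in $d=2$.

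\appendix
\section{Proof of Lemma~\ref{lem:area}}\label{app:area}

We use the multivariate Mecke formula~\cite[Theorem 4.4]{LP}. For a Poisson process $X$ of intensity $\mu'$ and measurable $\psi\ge0$,
\begin{equation}\label{eq:mecke}
\E\sum\nolimits^{\ne}_{a\in X^p}\psi(a,X)=\int\E\,\psi(a,X+\delta_{a_1}+\cdots+\delta_{a_p})\,\mu'^{\otimes p}(da),
\end{equation}
where the sum runs over ordered $p$-tuples of distinct points. We also use an elementary fact:

\smallskip\noindent$(*)$ If two joint laws are at distance $\epsilon$, their conditional laws given one coordinate are at average distance at most $2\epsilon$.

\smallskip\noindent It follows by replacing one marginal by the other and using the triangle inequality.

Fix $t$. Let $P$ be the law of $(Z,Y)$, and $K_y$ the conditional law of $Z$ given $Y=y$. For a tuple $a$, write $Sa=\sum_iS(a_i)$, and let $P^a$ be the translate of $P$ by $(Sa,TSa)$. Its conditional law $K^a_y$ is the translate of $K_{y-TSa}$ by $Sa$. All the $P^a$ are equivalent to $P$, because $Z$ has a positive density and $Y-TZ$ is independent of $Z$. For a single point $a$, put
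\[
\varphi_t(a)=\E_{P^a}\|K_Y^a-K_Y\|_1^2 .
\]

\noindent{\bf Step 1: the information derivative.}
Let $\mathcal I(t)=I(X^t;Z\mid Y)$, so $\mathcal I(0)=0$. Write $X^{t+\epsilon}=X^t+\xi$, with $\xi$ an independent Poisson process of intensity $\epsilon\mu$. If $\xi$ is known, its signal can be subtracted. The chain rule therefore gives
\[
\mathcal I(t+\epsilon)-\mathcal I(t)=I(\xi;Z\mid Y)=\E\,\mathrm{KL}(K_Y^\xi\,\|\,\widetilde K_Y)\ge0,
\]
where $\widetilde K$ is the conditional law at intensity $t+\epsilon$. Keep only the event that $\xi$ has one point, and apply Pinsker's inequality:
\[
\frac{\mathcal I(t+\epsilon)-\mathcal I(t)}\epsilon\ge\frac{e^{-\epsilon m}}2\int\E_{P^a}\|K_Y^a-\widetilde K_Y\|_1^2\,\mu(da).
\]
As $\epsilon\to0$, fact $(*)$ gives $\|\widetilde K_Y-K_Y\|_1\to0$ in probability under $P$, and hence under each $P^a$. So $\mathcal I'(t)\ge\frac12\int\varphi_t\,d\mu$ wherever the derivative exists. Since $\mathcal I$ is nondecreasing,
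\begin{equation}\label{eq:deriv}
\int_0^1\!\!\int\varphi_t\,d\mu\,dt\le2\,\mathcal I(1).
\end{equation}

\noindent{\bf Step 2: from one point to a configuration.}
Fix $U=U_i$, and let $\Delta_i(t)$ be the corresponding summand of $\Delta(t)$. By inclusion--exclusion, any function $f$ of configurations with $|f|\le1$ can be written as
\[
f(X^t\cap U)=\sum_{p\ge0}\frac1{p!}\sum\nolimits^{\ne}_{a\in(X^t\cap U)^p}f_p(a),\qquad |f_p|\le2^p .
\]
By~\eqref{eq:mecke}, the conditional intensity of $p$-tuples given $(Z,Y)$ has density $dP^a/dP$ with respect to $(t\mu)^{\otimes p}$. Given $Y$ alone, the density is the likelihood ratio of the $Y$-marginals. The expected absolute difference of these two densities is $\E_{P^a}\|K^a_Y-K_Y\|_1$. Conditioning $X^t$ on $(Z,Y)$ is the same as conditioning on $Z$, so
\[
\Delta_i(t)\le\sum_{p\ge1}\frac{2^p}{p!}\int_{U^p}\E_{P^a}\|K_Y^a-K_Y\|_1\,(t\mu)^{\otimes p}(da).
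\]
Insert the points of $a$ one at a time, and translate the $l$th difference back by $a_1,\ldots,a_{l-1}$. This gives
\[
\E_{P^a}\|K_Y^a-K_Y\|_1\le\sum_{l=1}^p\E_{P^{(a_l,\ldots,a_p)}}\|K_Y^{a_l}-K_Y\|_1 .
\]
Integration over $a_1,\ldots,a_{l-1}$ contributes at most $\kappa^{l-1}$. By~\eqref{eq:mecke}, integration over $a_{l+1},\ldots,a_p$ removes those points and inserts a factor at most $N_U^{p-l}$, where $N_U$ counts the points of $X^t$ in $U$. Now
\[
\sum_{p\ge1}\frac{2^p}{p!}\sum_{l=1}^p\kappa^{l-1}N_U^{p-l}\le2e^{2(\kappa+N_U)},\qquad
\E e^{4(\kappa+N_U)}\le e^{58\kappa}.
\]
Two applications of the Cauchy--Schwarz inequality yield
\[
\Delta_i(t)\le2e^{29\kappa}\int_U\varphi_t^{1/2}d\mu,\qquad
\Delta_i(t)^2\le4\kappa e^{58\kappa}\int_U\varphi_t\,d\mu .
\]
Averaging over $i$ and using~\eqref{eq:deriv} proves $\int_0^1\Delta^2\le A$.

\medskip\noindent{\bf Step 3: the endpoint.}
Some $t\in[1-\delta,1]$ has $\Delta(t)\le\sqrt{A/\delta}$. The $\chi^2$ divergence of the law of $X^t$ from that of $X^1$ is $e^{(1-t)^2m}-1\le2\delta^2m$. The joint laws of $(X,Z,Y)$ are therefore at distance $\epsilon\le\sqrt2\,\delta\sqrt m$. Applying $(*)$ to both posteriors, and changing the outer expectation, gives $|\Delta(t)-\Delta(1)|\le5\epsilon$. This proves~\eqref{eq:point}.\hfill$\square$

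\section{Proof of Lemma~\ref{lem:cross}}\label{app:cross}

For a random vector $V$, let $\mathcal J(V)=I(V;V+\zeta)$, with $\zeta$ an independent standard complex Gaussian vector. Gaussians maximize entropy for a given variance. Applying this coordinatewise gives, for any orthogonal projection $\Pi$,
\begin{equation}\label{eq:maxent}
\mathcal J(V)\le\operatorname{rank}(\Pi)\log(1+\Var V)+\Var\big((\mathrm{Id}-\Pi)V\big).
\end{equation}
In particular $\mathcal J(V)\le\Var V$. Next, let $Z$ be a function of $X$ plus $\Gamma$ as in Lemma~\ref{lem:area}, and let $V$ be independent of both. Adding $V$ cannot decrease differential entropy, so
\begin{equation}\label{eq:extra}
I(X;Z)-I(X;Z+V)\le I(V;V+\Gamma)\le\mathcal J(V).
\end{equation}

Let $V_{\rm in}$ be the signal of the lines outside $B$ at the sites of $B$. Let $V_{\rm out}$ be the signal of the lines in $B$ at the other sites. The two parts of $Z$ are conditionally independent given $X_B$. Hence
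\[
\Lambda=I(X_B;Z)-I(X_B;Y_B)\le\mathcal J(V_{\rm out})+I(X_B;Z_B)-I(X_B;Y_B)\le\mathcal J(V_{\rm out})+\mathcal J(V_{\rm in}).
\]
By Parseval's identity, $\sum_j|h_n(u-j)|^2=\int|h_n|^2\le1$ for every $u$. It follows that
\[
\Var V_{\rm out}=\Var V_{\rm in}=s\sum_{j\in B}\int_{u\notin B}|h_n(u-j)|^2du .
\]
For each $v$, at most $dL^{d-1}\min\{L,1+|v|_\infty\}$ sites $j\in B$ have $j+v\notin B$. This proves the first bound. The same argument applies to $h$ in the infinite model.

Now let $d=1$ and $H\equiv1$. Then
\[
h_n(u-j)=(-1)^j\sin(\pi u)\,\phi(u-j),\qquad\phi(z)=\frac1{R\sin(\pi z/R)},\qquad|\phi(z)|\le\frac1{2\dist(z,R\Z)}\quad(z\in\C).
\]
Treat either $V=V_{\rm in}$ or $V=V_{\rm out}$. In both cases $\Var V\le sL$, and the relevant lines and sites lie on opposite arcs with endpoints $\partial=\{0,L\}$. Put $D_0=L(2+s)$. Lines farther than $D_0$ from $\partial$ occur only in $V_{\rm in}$, and contribute variance at most $CsL/D_0\le C$.

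Divide the remaining positions dyadically into $O(\log D_0)$ intervals $E$ of length $|E|\le1+\dist(E,\partial)$. Let $u_E$ be the center of $E$. If $\dist(j,\partial)>2$, then $z\mapsto\phi(z-j)$ is analytic on $|z-u_E|\le|E|$ and bounded there by $C/\dist(j,\partial)$. Its Taylor polynomial with $p$ terms has error at most $C2^{-p}/\dist(j,\partial)$ on $E$.

Let $\Pi$ project onto the span of the vectors $((-1)^j\phi^{(l)}(u_E-j))_j$, restricted to these sites, for all $E$ and $l<p$, together with the coordinate vectors of the $O(1)$ sites within distance $2$ of $\partial$. With $p=\lceil\log_2D_0\rceil$,
\[
\operatorname{rank}(\Pi)\le C\log^2D_0,\qquad\Var((\mathrm{Id}-\Pi)V)\le C+CsD_04^{-p}\le C .
\]
Inequality~\eqref{eq:maxent} gives $\mathcal J(V)\le C\log^3D_0$.\hfill$\square$

\section{Proofs of Lemma~\ref{lem:limit} and Theorem~\ref{thm:finite}(c)}\label{app:limit}

We repeatedly use the bound
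\begin{equation}\label{eq:shift}
\|\law(v+\zeta)-\law(v'+\zeta)\|_1\le2\|v-v'\|,
\end{equation}
and the fact that risks are Lipschitz in the joint law of target and observation.

\begin{proof}[Proof of Lemma~\ref{lem:limit}]
Riemann sums give $h_n\to h$ pointwise and $\int|h_n|^2\to\int|h|^2$. Pointwise convergence and convergence of norms imply strong convergence. So $h_n$, restricted to $[-R/2,R/2)^d$, converges to $h$ in $L^2$, and likewise for each fixed translate. For each $u$, the vector $(h_n(u-j))_{j\in\{-n,\ldots,n\}^d}$ converges to $(h(u-j))_j$ in $\ell^2$. In particular $\eta_n(L)\to\eta(L)$.

Couple the models by using the same lines in $[-R/2,R/2)^d$. The window signals have equal means, and their difference tends to zero in $L^2$. The genie's observation amounts to the signal of the finitely many lines in $Q_L$ plus noise. We pad it with pure noise outside the torus, and this signal converges almost surely in $\ell^2$. By~\eqref{eq:shift}, both experiments converge in total variation.

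For continuity in $\rho$, couple two densities by adding lines. The extra lines hit $Q_L$ with probability $O(|\rho-\rho'|)$, and their window signal has mean and variance of that order. Continuity in $g$ follows directly from~\eqref{eq:shift}. Finally, since $\A$ is finite, the last assertion follows from forward and backward martingale convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}(c)]
The window has $D=(2L)^d$ complex coordinates. Subtract their means and round the real and imaginary parts to a grid of mesh $\varepsilon/D$. From the rounded values, draw a uniform point in the corresponding grid box. Given $X$, the real coordinates are independent Gaussians, so this reproduces the window's law up to distance $C\varepsilon$. Rounding therefore increases the minimum risk by at most $C\varepsilon$.

By Chebyshev's inequality, all centered coordinates have modulus at most $\sqrt{(1+s)D/\varepsilon}$ with probability at least $1-\varepsilon$. It suffices to distinguish $Q\le(C(1+s)D^3/\varepsilon^3)^D$ boxes, including one for overflow.

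Simulate $M=\lceil Q\log(2|\A|)/\varepsilon^2\rceil$ independent copies of $X_0$ and the window. In each box choose the action with least empirical loss. There are $|\A|^Q$ tables, so Hoeffding's inequality bounds the expected excess risk by $C\varepsilon$. Each simulation takes expected time $O((1+\rho N)D+|\A|)$. Applying the table takes one fast Fourier transform and $O(D)$ operations per site. Rescaling $\varepsilon$ proves the claim.
\end{proof}

The rounding argument also gives, in the infinite model, a finite table with risk at most $\Rw_L+\varepsilon$. By the convergence in total variation, this one table serves for all large $n$.

\section{Proof of Corollary~\ref{cor:oracle}}\label{app:cor}

Write $\theta=\rho\nu$. The admissible $\theta$ form a weakly compact set $\Theta$. Let $P_\theta$ be the joint law, in the infinite model, of the positions in $U_0$ and the window at $0$.

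\medskip\noindent{\bf Local limit.}
In the model of the corollary, take two sites whose distance tends to infinity. The lines within a fixed distance $L'$ of them can be coupled with two independent Poisson processes, so that the positions agree with probability tending to one and the amplitudes converge. The other lines contribute to each window a vector with convergent mean and with variance at most a constant times $\int_{|u|_\infty>L'-L}|h|^2+o(1)$. Apply~\eqref{eq:shift} and let $L'\to\infty$. The joint law at the two sites converges in total variation to $P_\theta\otimes P_\theta$. Hence the average over sites of any fixed bounded function of these local variables converges in $L^2$ to its $P_\theta$-mean. The same coupling shows that $\theta\mapsto P_\theta$ is continuous in total variation.

\medskip\noindent{\bf Upper bound.}
The function $h$ is real. For $p+p'\ge3$, the joint cumulant of $p$ copies of $Y_0$ and $p'$ copies of $\overline{Y_0}$ is
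\[
\int b^p\,\overline b^{\,p'}d\theta\int h^{p+p'}du .
\]
The last integral is the value at $0$ of a convolution power of $H$, and is positive. So the law of $Y_0$ determines all moments of $|b|^4\theta(db)$, and hence $\theta$.

By compactness, there are a bounded continuous vector function $\psi$ and $\gamma>0$ such that
\[
\|\E_\theta\psi(Y_0)-\E_{\theta'}\psi(Y_0)\|\le3\gamma\quad\Longrightarrow\quad\|P_\theta-P_{\theta'}\|_1\le\varepsilon/4 .
\]
Choose a finite subset of $\Theta$ whose $\psi$-means form a $\gamma$-net of all the $\psi$-means. For each member $\theta'$, store a table with risk at most $\Rw_L(\theta')+\varepsilon/2$. The estimator uses the table whose $\psi$-mean is closest to $N^{-1}\sum_j\psi(Y_j)$. With probability tending to one, that mean is within $3\gamma$ of $\E_\theta\psi(Y_0)$. The selected table then has $P_\theta$-risk at most $\Rw_L(\theta)+\varepsilon$. The average loss of each of the finitely many tables converges to its $P_\theta$-risk, which proves the upper bound.

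\medskip\noindent{\bf Lower bound.}
By translation invariance it suffices to bound the minimum risk at site $0$. Fix any $L'\ge r$, and let $Z$ be the signal of the lines in $Q_{L'}$ plus noise. An observer who has $Z$ and knows the amplitudes can add all $k$ lines at fresh uniform positions outside $Q_{L'}$. Call the result $Y'$. We can couple $Y'$ to equal $Y$ plus one extra copy of each line that fell in $Q_{L'}$, placed independently and uniformly outside $Q_{L'}$.

Condition on the true positions, and write $\mathbf h_u=(h_n(u-j))_j$. Adding one extra line changes the Gaussian law of the data by a $\chi^2$ divergence of at most
\[
\E\exp\big(2a_1^2|\langle\mathbf h_u,\mathbf h_{u'}\rangle|\big)-1,
\]
with $u,u'$ independent and uniform outside $Q_{L'}$. The inner product has modulus at most $1$, and mean square $O(1/N)$ by Parseval's identity. So this divergence is $O(N^{-1/2})$. The expected number of extra lines is bounded, and therefore $Y'$ reproduces $Y$, jointly with the true positions, up to $o(1)$ in total variation.

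Any estimator based on $Y$ can thus be imitated from $Z$ at a cost of $o(1)$. By the coupling above, the joint law of $Z$ and the positions in $U_0$ converges to that of the genie experiment of radius $L'$. The $\liminf$ of the risk is at least $\Rg_{L'}(\theta)$. Let $L'\to\infty$.\hfill$\square$

\end{document}
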